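\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\simp}{\mathscr{S}}
\newcommand{\ctot}{c_{\rm tot}}
\newcommand{\en}{{\mathcal F}}
\newcommand{\hs}{{\mathcal F}_{\rm hs}}
\newcommand{\En}{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A liquid--vapor mixture model with a sharp interface]{Global weak
solutions to a liquid--vapor mixture model with van der Waals pressure
and a sharp interface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A compressible mixture of $n$ species in a porous medium is considered in the
regime in which it splits into liquid and vapor. Each phase obeys degenerate
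cross-diffusion equations of Darcy type. The phases exchange mass across a
free boundary with surface tension. The global existence of weak solutions is
proved in two and three space dimensions for arbitrary data of finite energy.
Vacuum is allowed, and no hypothesis on the convergence of approximations is
made. The interface is a $C^{1,\alpha}$ hypersurface at almost every time, the
free energy inequality holds with the full dissipation, and all large-time
limit points are equilibria. The result applies to van der Waals mixtures with
arbitrarily strong attraction, after a convex continuation of the two stable
branches of the free energy. The key step is a rigidity theorem: an interface
cannot be hidden in the vacuum, because it would be an unstable surface of
constant mean curvature.
\end{abstract}

\maketitle


\section{Introduction}

The van der Waals equation of state was designed to describe condensation, and
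the splitting of a mixture into liquid and vapor is the central phenomenon in
compositional reservoir flow. J\"ungel, Miky\v{s}ka, and Zamponi \cite{JMZ18}
proved the existence of global weak solutions for van der Waals mixtures in
porous media under a smallness condition on the attraction, which rules out this
phenomenon. They point out in \cite[Section 2]{JMZ18} that, without this
condition, one is led to a free-boundary problem for a cross-diffusion system,
and they leave it open. Subsequent work on Darcy mixtures, such as
\cite{Bot26,DHJ23,DrJu20}, also concerns one phase.

In this paper, we construct global weak solutions to the free-boundary problem,
for any number of species and for impermeable walls. The main obstacle is that
Darcy's law gives no control of the chemical potentials near vacuum. Even for
one species, this has so far led only to relaxed or conditional existence
results \cite{KLM25}. We overcome it by a geometric argument.

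\subsection*{Model equations}

Let $\Omega\subset\R^d$ ($d=2,3$) be a bounded connected domain with smooth
boundary. An interface $\Gamma(t)$ divides it into the vapor region
$\Omega_0(t)$ and the liquid region $\Omega_1(t)$. The mass densities
$c=(c_1,\ldots,c_n)$, $n\ge 1$, and the interface satisfy
\begin{align}
  & \pa_t c = \diver\big(B_k(c)\na\mu\big), \quad \mu=\en_k'(c)
  && \mbox{in }\Omega_k(t),\ k=0,1, \label{1.c} \\
  & [\mu]=0, \quad [c]V+[B\na\mu]\nu=0, \quad [p]=\sigma H
  && \mbox{on }\Gamma(t). \label{1.if}
\end{align}
Here, $\en_k$ is the free energy density of phase $k$, $\mu$ is the vector of
chemical potentials, $p=c\cdot\mu-\en_k(c)$ is the pressure, and $\sigma>0$ is
the surface tension. The unit normal $\nu$ points out of the liquid, $V$ is the
normal velocity, $H=\diver_\Gamma\nu$, and $[\,\cdot\,]$ is the liquid value
minus the vapor value. The normal fluxes vanish on $\pa\Omega$, the interface
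meets $\pa\Omega$ at a right angle, and $c(0)=c^0$. The standard example for
the mobility matrix is
\begin{equation}\label{1.B}
  B_k(c) = \lambda_k\, c\otimes c
  + \eps_k\bigg(\diag(c)-\frac{c\otimes c}{\ctot}\bigg), \quad
  \ctot=\sum_{i=1}^n c_i, \quad \lambda_k,\,\eps_k>0.
\end{equation}
Its first part yields the Darcy term $\lambda_kc_i\na p$, and its second part
describes mass diffusion.

Let $b=(b_1,\ldots,b_n)\in(0,\infty)^n$ be the vector of molecular sizes and
$$
  \dom=\{c\in(0,\infty)^n:b\cdot c<1\}, \quad
  \dom_*=\{c\in[0,\infty)^n:b\cdot c<1\}.
$$
The repulsive (hard-sphere) part of the van der Waals free energy is
$$
  \hs(c)=\sum_{i=1}^n c_i(\log c_i-1)-\ctot\log(1-b\cdot c),\quad c\in\dom_*.
$$
We make the following assumptions, for $k=0,1$ and some $\kappa>0$.
\begin{enumerate}
\item[(A1)] $\en_k=\hs+g_k$ with $g_k\in C^2(\overline\dom)$, and
$\en_k''\ge\kappa\hs''$ in $\dom$.
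\item[(A2)] The function $g=g_1-g_0$ satisfies $c\cdot g'(c)<0$ in
$\overline\dom\setminus\{0\}$ and $g(0)>\sigma\Lambda_\Omega$. The constant
$\Lambda_\Omega\ge 0$ depends only on $\Omega$ and is zero if $\Omega$ is convex;
see Section \ref{sec.rig}.
\item[(A3)] $B_k(c)=A_k(c)\diag(c)$ is symmetric, $A_k$ is bounded on
$\overline\dom$ and continuous on $\overline\dom\setminus\{0\}$, and
$\xi\cdot B_k(c)\xi\ge\kappa\sum_{i=1}^n c_i^2\xi_i^2$ for all $\xi\in\R^n$.
\end{enumerate}
Thus, each phase is stable by itself, and compression favors the liquid.
Assumption (A3) holds for \eqref{1.B}. In contrast to \cite{JMZ18}, the diffusion
matrix degenerates when a species disappears, as it does in the Maxwell--Stefan
theory.

For $n=1$, equations \eqref{1.c}-\eqref{1.if} form the Verigin problem with phase
transition. Pr\"uss and Simonett \cite{PrSi18} proved its local well-posedness
and studied the stability of equilibria. Kubin, Laux, and Marveggio \cite{KLM25}
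constructed global relaxed solutions, in which the phase indicator may take
values in $[0,1]$. They obtain a characteristic function outside the vacuum if
$d\ge 3$ and if the approximate densities are assumed to be uniformly Muckenhoupt
weights. For the Stefan problem with surface tension, where there is no vacuum,
global weak solutions are due to Luckhaus \cite{Luc90}; see also
\cite{GaSt98,Rog04,RoSa06}. We know of no global existence result for
\eqref{1.c}-\eqref{1.if} with $n\ge 2$.

\subsection*{Main difficulties}

Let $\chi$ be the characteristic function of the liquid region. An index $\chi$
selects the phase, as in $\en_\chi=\chi\en_1+(1-\chi)\en_0$. The total free
energy is
\begin{equation}\label{1.E}
  \En(c,\chi)=\int_\Omega\en_\chi(c)dx+\sigma|D\chi|(\Omega)
  =\int_\Omega\en_0(c)dx+I_c(\chi),
\end{equation}
where $I_c(\chi)=\sigma|D\chi|(\Omega)+\int_\Omega\chi g(c)dx$.

The {\em first difficulty} is that the dissipation controls only $c_i\na\mu_i$,
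and $\mu_i=-\infty$ where species $i$ is absent. In the spirit of the
boundedness-by-entropy method \cite{Jue15,JMZ18}, we parametrize the densities by
the chemical potentials, but we add the points at infinity. For $w$ in the simplex
$\simp=\{w\in[0,1)^n:\sum_{i=1}^n w_i<1\}$, set
\begin{equation}\label{1.w}
  P=P(w)=\frac{\sum_{i=1}^n w_i}{1-\sum_{i=1}^n w_i}, \quad
  \mu_i=\log w_i+\log(1+P)+b_iP.
\end{equation}
Let $R_k(w)$ and $p_k(w)$ be the density and the pressure of phase $k$ at these
chemical potentials. They are continuous on all of $\simp$
(Lemma \ref{lem.var}). For a function $w:\Omega\to\simp$, we define
$\|w\|_*=\|w\|_{H^1(\Omega)}+\|P(w)\|_{H^1(\Omega)}$ and
\begin{equation}\label{1.namu}
  \na\mu_i=\frac{\na w_i}{w_i}+\bigg(b_i+\frac{1}{1+P}\bigg)\na P
  \quad\mbox{on }\{w_i>0\}, \qquad \na\mu_i=0\quad\mbox{on }\{w_i=0\}.
\end{equation}
The condition $[\mu]=0$ is then expressed by $\|w\|_*<\infty$.

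The {\em second difficulty} is the possible loss of interfacial area in the limit
of approximate solutions. Following Luckhaus \cite{Luc90}, we prevent it by
letting $\chi$ minimize the energy for fixed $c$.

The {\em third difficulty} is the decisive one. There is no estimate for
$\pa_t\chi$, so the compactness of $\chi$ in time has to come from that of $c$.
In the Stefan problem, $c=\mu+\chi$ with $\mu\in H^1(\Omega)$, and $c$ determines
$\chi$ up to a constant. Here, however, $R_0(0)=R_1(0)=0$. An interface that lies
in the vacuum produces no jump of $c$, and the vacuum may be as thin as a
hypersurface. A region bounded by vacuum could therefore oscillate rapidly between
the two phases, and the limit would be only a relaxed solution.

\subsection*{Global existence of solutions}

A {\em state} is a pair $(w,\chi)$ with $\|w\|_*<\infty$ and
$\chi\in BV(\Omega;\{0,1\})$. Its density is $c=R_\chi(w)$. Fix $\delta>0$, and
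set $\iota(\chi)=1$ if $\chi\equiv 1$ and $\iota(\chi)=0$ otherwise. We call a
state {\em balanced} if
\begin{align}
  \sigma\int_\Omega(\diver\xi-\nu\cdot\na\xi\,\nu)\,d|D\chi|
  &= \int_\Omega\chi\diver\big((p_1(w)-p_0(w))\xi\big)dx, \label{1.gt} \\
  I_c(\chi) &\le I_c(\widetilde\chi)+\delta\,\iota(\chi) \label{1.st}
\end{align}
for all $\xi\in C^\infty(\overline\Omega;\R^d)$ tangential on $\pa\Omega$ and all
$\widetilde\chi\in BV(\Omega;\{0,1\})$. Equation \eqref{1.gt} is the weak form of
$[p]=\sigma H$ and of the angle condition. Inequality \eqref{1.st} is an additional
stability property. The number $\delta$ is an arbitrarily small energy barrier for
the boiling of the pure liquid.

\begin{theorem}[Existence and large-time behavior]\label{thm.ex}
Let (A1)--(A3) hold and $\delta>0$. Let $c^0:\Omega\to\dom_*$ be measurable with
$\int_\Omega c_i^0dx>0$ for all $i$, and let $\chi^0\in BV(\Omega;\{0,1\})$ be such
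that $\En(c^0,\chi^0)<\infty$. Then:
\begin{enumerate}
\item[(i)] There exist $\chi\in L^\infty(0,\infty;BV(\Omega;\{0,1\}))$ and
$w:\Omega\times(0,\infty)\to\simp$ with $w$,
$P(w)\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$ such that $(w(t),\chi(t))$ is
balanced for a.e.\ $t$. The density $c=R_\chi(w)$ and the flux
$J=B_\chi(c)\na\mu\in L^2(\Omega\times(0,\infty))$ satisfy
\begin{equation}\label{1.weak}
  \int_0^\infty\int_\Omega(c\cdot\pa_t\phi-J:\na\phi)dxdt
  +\int_\Omega c^0\cdot\phi(0)dx=0
\end{equation}
for all $\phi\in C_c^1(\overline\Omega\times[0,\infty);\R^n)$, and for a.e.\ $t>0$,
\begin{equation}\label{1.ei}
  \En(c(t),\chi(t))+\int_0^t\int_\Omega\na\mu:B_\chi(c)\na\mu\,dxds
  \le\En(c^0,\chi^0).
\end{equation}
\item[(ii)] For a.e.\ $t$, the interface is empty or a compact $C^{1,\alpha}$
hypersurface that meets $\pa\Omega$ orthogonally and has bounded weak mean
curvature $H=(p_1(w)-p_0(w))/\sigma$. If $\chi^0$ is the only minimizer of
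$I_{c^0}$, then $\chi(t)\to\chi^0$ in $L^1(\Omega)$ as $t\to 0$ outside a null set.
\item[(iii)] Every sequence $t_j\to\infty$ has a subsequence along which
$c(t_j)\rightharpoonup R_{\chi^\infty}(w^\infty)$ weakly in $L^2(\Omega)$, where
$(w^\infty,\chi^\infty)$ is a balanced state with constant $w^\infty$.
\end{enumerate}
\end{theorem}

In (iii), the chemical potentials are constant and the interface has constant mean
curvature. For $n=1$, both the Darcy mobility $B=c^2$ and the Wasserstein mobility
$B=c$ are admissible. For the free energies considered here, which differ from
those in \cite{KLM25}, we thus obtain a sharp interface without any hypothesis on
the approximate densities. We do not claim uniqueness. As in \cite{Luc90}, the
interface may jump in time, for instance when a bubble nucleates.

\subsection*{Van der Waals mixtures}

The van der Waals free energy is $\en(c)=\hs(c)-c\cdot ac$ with a symmetric matrix
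$a$. Let $b_{\min}$ and $b_{\max}$ be the smallest and largest $b_i$. In
\cite{JMZ18}, all eigenvalues of $a$ are required to be less than
$b_{\min}^2/(16b_{\max})$. We only require that
\begin{equation}\label{1.a}
  \xi\cdot a\xi<\frac{b_{\min}^2}{8b_{\max}}|\xi|^2
  \quad\mbox{for all }\xi\neq 0\mbox{ with }b\cdot\xi=0.
\end{equation}
This prevents the liquid from demixing, but not condensation. Indeed, any multiple
of $b\otimes b$ may be added to $a$, and the condition is void for $n=1$. We call
a pair $0<\beta_0<\beta_1<1$ {\em stable} if, for some $\theta>0$, we have
$\en''(c)\ge\theta\hs''(c)$ whenever $b\cdot c\le\beta_0+\theta$ or
$b\cdot c\ge\beta_1-\theta$.

\begin{corollary}[to Theorem \ref{thm.ex}]\label{coro}
Let \eqref{1.a} hold. Then stable pairs exist. For every stable pair, every
$\Omega$ and $\sigma$, and all large $M$, the functions
\begin{equation}\label{1.br}
  \en_0(c)=\en(c)+M(b\cdot c-\beta_0)_+^3, \quad
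  \en_1(c)=\en(c)+M(\beta_1-b\cdot c)_+^3
\end{equation}
satisfy (A1) and (A2), so Theorem \ref{thm.ex} applies. Suppose in addition that
the initial interface is smooth and orthogonal to $\pa\Omega$, and that
$b\cdot c^0\le\beta_0$ in the vapor and $b\cdot c^0\ge\beta_1$ in the liquid. Then
$\chi^0$ is attained in the sense of (ii) if $M$ is large enough.
\end{corollary}

The branches \eqref{1.br} equal the van der Waals energy for vapor with
$b\cdot c\le\beta_0$ and for liquid with $b\cdot c\ge\beta_1$. Beyond these limits,
they are convex continuations. We do not assert that the solution stays within
the limits.

\subsection*{The density determines the phases}

The third difficulty is resolved by our second main result. It needs no
information on the size or the shape of the vacuum set.

\begin{theorem}[Rigidity]\label{thm.rig}
Let (A1) and (A2) hold. If two balanced states $(w,\chi)$ and $(w',\chi')$ have the
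same density and $\iota(\chi)=\iota(\chi')$, then $\chi=\chi'$ and $w=w'$.
\end{theorem}

The idea is that the two interfaces can differ only in the vacuum. There, the
pressure jump equals the constant $-g(0)$. By Hopf's lemma, the difference consists
of entire connected components, and these have constant mean curvature. Such a
component is a critical bubble. Pushing it into the vapor lowers the energy, which
contradicts \eqref{1.st}.

Section \ref{sec.model} explains the model and its energy balance, and
Section \ref{sec.aux} collects auxiliary results. Theorem \ref{thm.rig} and the
resulting compactness lemma are proved in Section \ref{sec.rig}.
Section \ref{sec.ex} contains the proofs of Theorem \ref{thm.ex} and
Corollary \ref{coro}.


\section{Modeling and energy equation}\label{sec.model}

In each phase, we use the model of \cite{JMZ18}. The species are carried by the
Darcy velocity $-\lambda_k\na p$ and diffuse relative to it. Since
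$\na p=\sum_{i=1}^n c_i\na\mu_i$, the mass balances take the form \eqref{1.c}.
The conditions \eqref{1.if} express local chemical equilibrium, conservation of
each species, and the Young--Laplace law. For smooth solutions, the transport
theorem and an integration by parts give
\begin{align*}
  \frac{d}{dt}\En(c,\chi)+\int_\Omega\na\mu:B_\chi(c)\na\mu\,dx
  &= \int_\Gamma\big(\mu\cdot[B\na\mu]\nu+([\en]+\sigma H)V\big)dS \\
  &= \int_\Gamma(\sigma H-[p])VdS=0.
\end{align*}
Thus, \eqref{1.ei} contains the full dissipation.

The number $g(c)$ is the energy needed to turn vapor of density $c$ into liquid of
the same density. Condition \eqref{1.st} says that no such change of phase pays off
once the interfacial energy is included. The value $g(0)$ is the tension of the
liquid at zero density, and $(d-1)\sigma/g(0)$ is the radius of the critical
bubble at this tension. In a nonconvex domain, (A2) requires this radius to be
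small compared to the geometric scales of $\pa\Omega$.

We also check (A3) for \eqref{1.B}. With $\bar\xi=c\cdot\xi/\ctot$, we have
$$
  \xi\cdot B_k(c)\xi=\lambda_k\ctot^2\bar\xi^2
  +\eps_k\sum_{i=1}^n c_i(\xi_i-\bar\xi)^2
  \ge\min\{\lambda_k\ctot,\eps_k\}\sum_{i=1}^n c_i\xi_i^2
  \ge\kappa\sum_{i=1}^n c_i^2\xi_i^2,
$$
since $c_i\le\ctot\le 1/b_{\min}$. The matrix $A_k$ has the entries
$\lambda_kc_i+\eps_k(\delta_{ij}-c_i/\ctot)$.


\section{Auxiliary results}\label{sec.aux}

From now on, $C>0$ is a generic constant, and $f\simeq h$ means that
$h/C\le f\le Ch$.

\begin{lemma}[Hessians]\label{lem.Hess}
Let $c\in\dom$, $\beta=b\cdot c$, $\xi\in\R^n$, and $q=\xi\cdot\hs''(c)\xi$. Then
$$
  q\ge\frac{b_{\min}^2}{4b_{\max}}|\xi|^2, \quad
  (b\cdot\xi)^2\le b_{\max}\beta(1-\beta)^2q, \quad
  |\en_k''(c)^{-1}\xi|\le C\sum_{i=1}^n c_i|\xi_i|.
$$
\end{lemma}

\begin{proof}
Differentiation gives $q=\sum_i\zeta_i^2/c_i$ with
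$\zeta=\xi+c\,(b\cdot\xi)/(1-\beta)$. Hence $b\cdot\xi=(1-\beta)b\cdot\zeta$ and
$\xi=T\zeta$, where $T=I-c\otimes b$. We have $|\zeta|^2\le q/b_{\min}$,
$(b\cdot\zeta)^2\le b_{\max}\beta q$, and $|c|\le 1/b_{\min}$. This proves the
first two inequalities. Moreover, $(\hs'')^{-1}=T\diag(c)T^\top$ and
$T^\top\xi=\xi-(c\cdot\xi)b$, so the third inequality holds for $\hs$ in place of
$\en_k$. Finally,
$(\en_k'')^{-1}=(I-(\en_k'')^{-1}g_k'')(\hs'')^{-1}$, and the first factor is
bounded by (A1) and the first inequality.
\end{proof}

\begin{lemma}[The variable $w$]\label{lem.var}
Let $k=0,1$.
\begin{enumerate}
\item[(i)] $R_k$ is a homeomorphism from $\simp$ onto $\dom_*$, and
$R_{k,i}(w)=\gamma_{k,i}(w)w_i$ with continuous functions $\gamma_{k,i}\simeq 1$.
\item[(ii)] $p_k$ is continuous on $\simp$, $p_k(0)=-g_k(0)$, and $|p_k-P|\le C$.
\item[(iii)] $R_0(w)=R_1(w)$ holds only for $w=0$.
\item[(iv)] For all $w$, $w'\in\simp$,
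$$
  |R_k(w)-R_k(w')|+|p_k(w)-p_k(w')|\le C\big(|w-w'|+|P(w)-P(w')|\big).
$$
\item[(v)] If $(w,\chi)$ is a state whose density $c$ has the mean value $\bar c$,
then
$$
  |\na w|+|\na P|\simeq\sum_{i=1}^n c_i|\na\mu_i|\ \mbox{ a.e.}, \qquad
  \|w\|_*\le C(\bar c)\bigg(1+\sum_{i=1}^n\|c_i\na\mu_i\|_{L^2(\Omega)}\bigg).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Set $y=(1+P)w$. Then $P=\sum_i y_i$ and $e^{\mu_i}=y_ie^{b_iP}$. Given
$(e^{\mu_i})\in[0,\infty)^n$, the number $P$ is the unique root of
$P=\sum_i e^{\mu_i}e^{-b_iP}$. Hence $w\mapsto(e^{\mu_i})$ is a homeomorphism from
$\simp$ onto $[0,\infty)^n$. In the interior of $\simp$,
\begin{equation}\label{3.d}
  w_id\mu_i=dw_i+w_i\bigg(b_i+\frac{1}{1+P}\bigg)dP, \quad
  \sum_{i=1}^n w_id\mu_i=\bigg(b\cdot w+1-\sum_{i=1}^n w_i\bigg)dP.
\end{equation}
The last factor is $\simeq 1$. Thus $|dw|+|dP|\simeq\sum_i w_i|d\mu_i|$. In
particular, $w$, $P$, and $\log y_i=\mu_i-b_iP$ are Lipschitz functions of $\mu$.

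For $c\in\dom_*$, let $u=c/(1-b\cdot c)$ and $U=\sum_i u_i$. The relation
$\mu=\en_k'(c)$ reads
\begin{equation}\label{3.fug}
  e^{\mu_i}=u_i\exp\big(b_iU+\pa_ig_k(c)\big).
\end{equation}
The right-hand side is a continuous and proper map from $\dom_*$ to
$[0,\infty)^n$. We claim that it is bijective. On each face
$\{c:c_i>0\mbox{ exactly for }i\in I\}$, the function
$\en_k(c)-\sum_{i\in I}\mu_ic_i$ is strictly convex. It tends to infinity as
$b\cdot c\to 1$, and it has slope $-\infty$ at $c_i=0$. So it has exactly one
critical point, which proves the claim. Hence $R_k$ is a homeomorphism.

By \eqref{3.fug}, $u$ is the vector $y$ that belongs to $\mu-g_k'(c)$. The Lipschitz
bound for $P$ gives $|U-P|\le C$. Since $c=u/(1+b\cdot u)$, we find that
$$
  \gamma_{k,i}=\frac{1+P}{1+b\cdot u}\exp\big(b_i(P-U)-\pa_ig_k(c)\big)\simeq 1,
  \quad p_k=U+c\cdot g_k'(c)-g_k(c).
$$
This shows (i) and (ii). If $R_0(w)=R_1(w)=c$, then \eqref{3.fug} gives
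$c_i\pa_ig(c)=0$ for all $i$, and $c=0$ by (A2). This is (iii).

We have $dR_k=(\en_k'')^{-1}d\mu$ and $dp_k=R_k\cdot d\mu$. By
Lemma \ref{lem.Hess}, both are bounded by $C(|dw|+|dP|)$. Integrating along the
segment from $w$ to $w'$, on which $P$ is monotone, yields (iv).

The first part of (v) follows from \eqref{3.d} and (i), because $\na w_i=0$ a.e.\ on
$\{w_i=0\}$. The measure of the set $\{b\cdot c\le(1+b\cdot\bar c)/2\}$ is bounded
from below in terms of $\bar c$, and $P\le U+C\le C(\bar c)$ on this set. The second
part now follows from Poincar\'e's inequality.
\end{proof}

By (iv), $R_k(w)$ and $p_k(w)$ are bounded in $H^1(\Omega)$ by $C(1+\|w\|_*)$.
As a function of $\mu\in\R^n$, the pressure $p_k$ is the Legendre transform of
$\en_k$. It is strictly convex and Lipschitz continuous, and $p_1-p_0$ is bounded
by (ii).

The next lemma is a known result from the regularity theory of almost minimal
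boundaries. See \cite[Part III]{Mag12} for the interior and \cite{DeMa15,Gru87} for
the boundary. There are no singular points, because $d\le 3$.

\begin{lemma}[Regularity of minimizers]\label{lem.reg}
Let $f\in L^\infty(\Omega)$, and let $\chi$ minimize
$\sigma|D\chi|(\Omega)+\int_\Omega\chi fdx$ in $BV(\Omega;\{0,1\})$. Then $\chi$ is
the characteristic function of an open set $E$ such that
$\Gamma=\overline{\pa E\cap\Omega}$ is empty or, for some $\alpha>0$, a compact
$C^{1,\alpha}$ hypersurface with boundary $\Gamma\cap\pa\Omega$. It meets $\pa\Omega$
orthogonally, and $\Gamma\cap\Omega$ is the reduced boundary of $E$ in $\Omega$.
\end{lemma}

\begin{lemma}[Limits of balanced states]\label{lem.cl}
Balanced states satisfy $|D\chi|(\Omega)\le C$. Every sequence of balanced states
$(w^m,\chi^m)$ with $\|w^m\|_*\le C$ has a subsequence that converges a.e.\ to a
balanced state $(w,\chi)$, with $\iota(\chi^m)=\iota(\chi)$ for all its members.
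\end{lemma}

\begin{proof}
If $\chi\not\equiv 1$, then \eqref{1.st} with $\widetilde\chi\equiv 1$ gives
$\sigma|D\chi|(\Omega)\le\|g\|_\infty|\{\chi=0\}|$. This proves the first claim. By
the relative isoperimetric inequality, it also shows that
\begin{equation}\label{3.gap}
  |\{\chi=0\}|\ge v_0>0,
\end{equation}
where $v_0$ does not depend on the state.

Choose a subsequence for which $\iota(\chi^m)$ is constant and $w^m$, $P(w^m)$, and
$\chi^m$ converge a.e. The limit of $P(w^m)$ is finite a.e., so $w\in\simp$. The
densities converge a.e., and $p_k(w^m)\rightharpoonup p_k(w)$ weakly in
$H^1(\Omega)$. By \eqref{3.gap}, $\iota(\chi)=\iota(\chi^m)$. Inequality
\eqref{1.st} passes to the limit by lower semicontinuity. If $\iota(\chi)=1$, then
\eqref{1.gt} is trivial. Otherwise, the choice $\widetilde\chi=\chi$ in \eqref{1.st}
for $\chi^m$ shows that $|D\chi^m|(\Omega)\to|D\chi|(\Omega)$. Then the left-hand
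side of \eqref{1.gt} converges by Reshetnyak's continuity theorem, and the
right-hand side converges as well.
\end{proof}


\section{Proof of Theorem \ref{thm.rig}}\label{sec.rig}

Since $R_k$ is injective, it suffices to show that $\chi=\chi'$. We may assume that
$\iota(\chi)=\iota(\chi')=0$. Let $c$ be the common density. Then $\chi$ and $\chi'$
both minimize $I_c$. Let $E$, $E'$ and $\Gamma$, $\Gamma'$ be the sets and
interfaces of Lemma \ref{lem.reg}, and set
$$
  \Sigma=(\Gamma\setminus\Gamma')\cap\Omega.
$$
We will show that $\Sigma$ is empty.

\subsection{The interfaces do not cross}\label{sec.cross}

The perimeter measures in $\Omega$ satisfy
$$
  |D1_{E\cap E'}|+|D1_{E\cup E'}|\le|D1_E|+|D1_{E'}|;
$$
see \cite[Lemma 12.22]{Mag12}. The volume terms in $I_c$ satisfy the corresponding
identity. Hence $E\cap E'$ and $E\cup E'$ are minimizers too, and the two measures
above are equal.

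Let $x\in\Gamma\cap\Gamma'\cap\Omega$. By Lemma \ref{lem.reg}, the set $E\cap E'$ has
Lebesgue density $0$, $1/2$, or $1$ at $x$. Thus $\nu'(x)=\pm\nu(x)$. If
$\nu'(x)=-\nu(x)$, then $E\cap E'$ has density $0$ and $E\cup E'$ has density $1$ at
$x$. So $x$ lies on the interface of neither set. Near $x$, the left-hand measure
then vanishes and the right-hand one does not, which is impossible. Therefore,
\begin{equation}\label{4.nu}
  \nu=\nu'\quad\mbox{on }\Gamma\cap\Gamma'\cap\Omega.
\end{equation}

\subsection{The interfaces differ only in the vacuum}

Let $K\subset\Omega$ be a small ball centered on $\Sigma$ and disjoint from
$\Gamma'$. Since $\chi'$ is constant in $K$, we have $c=R_{\chi'}(w')\in H^1(K)$.
It follows that
$$
  \chi\,(R_1(w)-R_0(w))=c-R_0(w)\in H^1(K).
$$
The two one-sided traces of this function on $\Gamma\cap K$ must agree. At
$\mathcal H^{d-1}$-a.e.\ point, $w$ and $P(w)$ have finite Lebesgue values, so the
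trace of $w$ lies in $\simp$. By Lemma \ref{lem.var}(iv), traces commute with $R_k$
and $p_k$. Hence $R_1(w)=R_0(w)$ a.e.\ on $\Gamma\cap K$. Lemma \ref{lem.var}(iii)
gives $w=0$ there, and $p_1(w)-p_0(w)=-g(0)$. By \eqref{1.gt} and elliptic
regularity, $\Sigma$ is smooth and
\begin{equation}\label{4.H}
  H=-g(0)/\sigma\quad\mbox{on }\Sigma.
\end{equation}
The same holds on $(\Gamma'\setminus\Gamma)\cap\Omega$.

\subsection{The set $\Sigma$ consists of entire components}

Let $x\in\Gamma\cap\Gamma'\cap\Omega$. By \eqref{4.nu}, $E$ and $E'$ are, near $x$,
the subgraphs of two $C^{1,\alpha}$ functions $h$ and $h'$ of $d-1$ variables. Set
$\psi=h-h'$. Again by \eqref{4.nu}, $\na\psi=0$ on $\{\psi=0\}$. On the open set
$\{\psi\neq 0\}$, both graphs satisfy \eqref{4.H}. Subtracting the two mean
curvature equations, we obtain
$$
  \diver(G\na\psi)=0\quad\mbox{in }\{\psi\neq 0\},
$$
where the matrix $G$ is symmetric, uniformly elliptic, and H\"older continuous on
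the whole coordinate patch.

Suppose that $\psi$ does not vanish identically near $x$. Then some ball in
$\{\psi\neq 0\}$ touches $\{\psi=0\}$ at a point $z$. Hopf's lemma holds for
equations in divergence form with H\"older coefficients \cite{FiGi57}: a positive
solution in a ball that vanishes at a boundary point has a nonzero normal derivative
there. (For $d=2$, this is elementary.) Thus $\na\psi(z)\neq 0$, a contradiction.

We have shown that $\Gamma\cap\Gamma'\cap\Omega$ is open in $\Gamma\cap\Omega$. It is
also closed there. Hence $\overline\Sigma$ is a union of connected components of
$\Gamma$. It has constant mean curvature and is orthogonal to $\pa\Omega$, so it is
smooth up to $\pa\Omega$ by Schauder theory for the Neumann problem.

\subsection{Instability}

Suppose that $\Sigma\neq\emptyset$. Choose a smooth vector field that is tangential
on $\pa\Omega$, equals $\nu$ on $\overline\Sigma$, and vanishes near
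$\Gamma\setminus\overline\Sigma$. Let $E_s$ be the image of $E$ under its flow. Then
$E_s\supset E$ for $s>0$. Assumption (A2) implies that $g(c)\le g(0)$. Consequently,
the function $j(s)=\sigma|D1_{E_s}|(\Omega)+g(0)|E_s|$ satisfies
\begin{equation}\label{4.j}
  j(s)-j(0)\ge I_c(1_{E_s})-I_c(1_E)\ge 0\quad\mbox{for }s>0.
\end{equation}
By \eqref{4.H} and the angle condition, $j'(0)=0$. The second variation of this
functional at a critical surface is \cite{RoVe95,StZu98}
$$
  j''(0)=\sigma\int_\Sigma\big(|\na_\Sigma\varphi|^2
  -|{\rm II}_\Sigma|^2\varphi^2\big)dS
  -\sigma\int_{\pa\Sigma}{\rm II}_{\pa\Omega}(\nu,\nu)\varphi^2d\mathcal H^{d-2}.
$$
Here, $\varphi$ is the normal speed, and ${\rm II}$ denotes second fundamental forms,
with ${\rm II}_{\pa\Omega}\ge 0$ for convex $\Omega$. In our case, $\varphi=1$ and
$|{\rm II}_\Sigma|^2\ge H^2/(d-1)>0$. If $\Omega$ is convex, this gives $j''(0)<0$.

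In general, let $Z$ be a smooth extension of the exterior normal of $\Omega$. On
$\pa\Sigma$, it equals the conormal of $\Sigma$. By the divergence theorem,
$$
  \mathcal H^{d-2}(\pa\Sigma)=\int_\Sigma(\diver_\Sigma Z-HZ\cdot\nu)dS
  \le C(1+|H|)\mathcal H^{d-1}(\Sigma).
$$
Therefore, with a constant $C_\Omega>0$ that depends only on $\Omega$,
$$
  j''(0)\le-\sigma\bigg(\frac{H^2}{d-1}-C_\Omega(1+|H|)\bigg)
  \mathcal H^{d-1}(\Sigma).
$$
For nonconvex $\Omega$, we define $\Lambda_\Omega$ as the positive root of
$\Lambda^2=(d-1)C_\Omega(1+\Lambda)$. Then $|H|=g(0)/\sigma>\Lambda_\Omega$ by (A2),
and again $j''(0)<0$. This contradicts \eqref{4.j}.

Hence $\Sigma=\emptyset$, and by symmetry $\Gamma=\Gamma'$. Together with
\eqref{4.nu}, this gives $D(\chi-\chi')=0$. So $\chi-\chi'$ is constant. Since
neither function is identically $1$, the constant is zero. Theorem \ref{thm.rig} is
proved.

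\subsection{Compactness in time}

We set $\Omega_T=\Omega\times(0,T)$. The use of time-dependent subsequences in the
next proof follows \cite{RoSa06}.

\begin{lemma}\label{lem.comp}
Let $(w^m(t),\chi^m(t))$ be balanced for a.e.\ $t\in(0,T)$, with density $c^m(t)$.
Suppose that
\begin{enumerate}
\item[(a)] $\int_0^T\|w^m\|_*^2dt\le C$,
\item[(b)] $c^m\to c$ in $L^1(\Omega_T)$,
\item[(c)] $t\mapsto\iota(\chi^m(t))$ equals a.e.\ a step function with at most $N$
jumps.
\end{enumerate}
Then, for a subsequence, $(w^m,\chi^m)\to(w,\chi)$ a.e.\ in $\Omega_T$, and $w^m$ and
$P(w^m)$ converge weakly in $L^2(0,T;H^1(\Omega))$. The limit is balanced for a.e.\
$t$, has density $c$, and satisfies (a) and (c).
\end{lemma}

\begin{proof}
By Helly's theorem, we may assume that, for a.e.\ $t$, the sequence
$\iota(\chi^m(t))$ is eventually constant and $c^m(t)\to c(t)$ in $L^1(\Omega)$. Fix
such a $t$ and a number $L>0$. Define
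$$
  d_{m\ell}(t)=\|\chi^m(t)-\chi^\ell(t)\|_{L^1(\Omega)}
  \quad\mbox{if }\|w^m(t)\|_*\le L\mbox{ and }\|w^\ell(t)\|_*\le L,
$$
and $d_{m\ell}(t)=0$ otherwise. Then $d_{m\ell}(t)\to 0$ as $m$, $\ell\to\infty$.
Otherwise, Lemma \ref{lem.cl} would yield two different balanced states with density
$c(t)$ and the same value of $\iota$, contrary to Theorem \ref{thm.rig}. By dominated
convergence and Chebyshev's inequality,
$$
  \limsup_{m,\ell\to\infty}\|\chi^m-\chi^\ell\|_{L^1(\Omega_T)}\le C/L^2.
$$
Since $L$ is arbitrary, $(\chi^m)$ converges in $L^1(\Omega_T)$.

We pass to a subsequence for which $\chi^m$ and $c^m$ converge a.e. By Fatou's lemma,
$\liminf_m\|w^m(t)\|_*<\infty$ for a.e.\ $t$. Lemma \ref{lem.cl} then shows that
$c(t)$ is the density of a balanced state $(w(t),\chi(t))$, and that
$\iota(\chi(t))=\lim_m\iota(\chi^m(t))$. In particular, $c\in\dom_*$ a.e., and
$w^m=R_{\chi^m}^{-1}(c^m)\to w$ a.e. The weak convergences follow from (a).
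\end{proof}


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We discretize in time with step size $\tau>0$ and replace $B_k$ by $B_k+\eta I$,
where $0<\eta\le 1$. Let $\bar c\in\dom$ be the mean value of $c^0$. In
Sections \ref{sec.disc} and \ref{sec.unif}, we regard $p_k$ as a function of
$\mu\in\R^n$.

\subsection{Existence for the time-discretized problem}\label{sec.disc}

Let $(c^{j-1},\chi^{j-1})$ be given, with finite energy, and let $c^{j-1}$ have the
mean value $\bar c$. For $v\in H^1(\Omega;\R^n)$ and $\chi\in BV(\Omega;\{0,1\})$, set
\begin{align*}
  & B^j=B_{\chi^{j-1}}(c^{j-1})+\eta I, \quad
  Q^j(v)=\int_\Omega\na v:B^j\na v\,dx, \\
  & L^j(\chi,v)=\int_\Omega\big(v\cdot c^{j-1}-p_\chi(v)\big)dx-\frac{\tau}{2}Q^j(v).
\end{align*}
Young's inequality $p_k(v)\ge v\cdot c-\en_k(c)$, applied to all $c$ in a small ball
around $\bar c$, gives
\begin{equation}\label{5.coer}
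  p_k(v)\ge v\cdot\bar c+r|v|-C\quad\mbox{for some }r>0.
\end{equation}
By Poincar\'e's inequality, $-L^j(\chi,\cdot)$ is coercive on $H^1(\Omega)$,
uniformly in $\chi$. It is strictly convex, so $L^j(\chi,\cdot)$ has a unique
maximizer $\mu=\mu[\chi]$. The density $c=p_\chi'(\mu)\in\dom$ satisfies
\begin{equation}\label{5.el}
  \int_\Omega(c-c^{j-1})\cdot\phi\,dx=-\tau\int_\Omega\na\phi:B^j\na\mu\,dx
  \quad\mbox{for all }\phi\in H^1(\Omega;\R^n).
\end{equation}
In particular, $c$ has the mean value $\bar c$. Taking $\phi=\mu$, we see that the
maximal value is
\begin{equation}\label{5.W}
  W^j(\chi):=L^j(\chi,\mu[\chi])=\int_\Omega\en_\chi(c)dx+\frac{\tau}{2}Q^j(\mu).
\end{equation}
Since $p_1-p_0$ is bounded, we have
$|L^j(\chi,v)-L^j(\widetilde\chi,v)|\le C\|\chi-\widetilde\chi\|_{L^1(\Omega)}$ for
all $v$. Hence $W^j$ is continuous on $L^1(\Omega)$. If $\chi_s\to\chi$ in
$L^1(\Omega)$, then $(\mu[\chi_s])$ is a maximizing sequence for $L^j(\chi,\cdot)$,
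and $\mu[\chi_s]\rightharpoonup\mu[\chi]$ weakly in $H^1(\Omega)$.

We define $\chi^j$ as a minimizer of
\begin{equation}\label{5.min}
  \sigma|D\chi|(\Omega)+W^j(\chi)+\pi^j(\chi), \quad
  \pi^j(\chi)=\delta\,\iota(\chi^{j-1})(1-\iota(\chi)).
\end{equation}
The term $\pi^j$ charges $\delta$ for leaving the pure liquid state. It is lower
semicontinuous, so a minimizer exists. Let $\mu^j=\mu[\chi^j]$, and let $w^j$ and
$c^j$ be the corresponding variable \eqref{1.w} and density. We claim that
$(w^j,\chi^j)$ is balanced.

{\em Stability:} Young's inequality and \eqref{5.el} give, for all $\widetilde\chi$
and $v$,
$$
  L^j(\widetilde\chi,v)\le\int_\Omega\big(\en_{\widetilde\chi}(c^j)
  +\tau\na v:B^j\na\mu^j\big)dx-\frac{\tau}{2}Q^j(v)
  \le\int_\Omega\en_{\widetilde\chi}(c^j)dx+\frac{\tau}{2}Q^j(\mu^j).
$$
Together with \eqref{5.W} and the minimality of $\chi^j$, this yields
$I_{c^j}(\chi^j)\le I_{c^j}(\widetilde\chi)+\pi^j(\widetilde\chi)-\pi^j(\chi^j)$.
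Since $\pi^j(\widetilde\chi)-\pi^j(\chi^j)\le\delta\,\iota(\chi^j)$, we obtain
\eqref{1.st}.

{\em Young--Laplace law:} Let $\chi_s$ be the image of $\chi^j$ under the flow of a
tangential field $\xi$. Then $\pi^j(\chi_s)=\pi^j(\chi^j)$. With $\mu_s=\mu[\chi_s]$
and $f_s=p_1(\mu_s)-p_0(\mu_s)$, we have
\begin{align*}
  W^j(\chi_s)-W^j(\chi^j) &\le L^j(\chi_s,\mu_s)-L^j(\chi^j,\mu_s) \\
  &= -\int_\Omega(\chi_s-\chi^j)f_sdx
  =-\int_0^s\int_\Omega\chi_r\diver(f_s\xi)dxdr.
\end{align*}
As $s\to 0$, $\chi_s\to\chi^j$ strongly in $L^2(\Omega)$ and
$f_s\rightharpoonup f_0$ weakly in $H^1(\Omega)$. We insert this bound into the
minimality of $\chi^j$, divide by $s$, and let $s\to 0$ from both sides. This gives
\eqref{1.gt}.

\subsection{Uniform estimates}\label{sec.unif}

We compare $\chi^j$ with $\chi^{j-1}$ in \eqref{5.min}. Let
$\widehat\mu^j=\mu[\chi^{j-1}]$, with density $\widehat c^j$. This is the step that
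would be taken with a frozen interface. By Lemma \ref{lem.Hess} and (A1), $\en_k$ is
uniformly convex. Hence, for some $\kappa'>0$,
$$
  \widehat\mu^j\cdot c^{j-1}-p_{\chi^{j-1}}(\widehat\mu^j)
  =\en_{\chi^{j-1}}(\widehat c^j)+\widehat\mu^j\cdot(c^{j-1}-\widehat c^j)
  \le\en_{\chi^{j-1}}(c^{j-1})-\kappa'|c^{j-1}-\widehat c^j|^2.
$$
This bounds $W^j(\chi^{j-1})$ from above, and we obtain
\begin{equation}\label{5.ei}
  \En(c^j,\chi^j)+\frac{\tau}{2}\big(Q^j(\mu^j)+Q^j(\widehat\mu^j)\big)
  +\kappa'\|c^{j-1}-\widehat c^j\|_{L^2(\Omega)}^2+\pi^j(\chi^j)
  \le\En(c^{j-1},\chi^{j-1}).
\end{equation}
Each of the two terms $Q^j$ will supply one half of the dissipation.

The energy is bounded from below, so we can sum \eqref{5.ei} over $j$. The terms
$\pi^j$ show that the pure liquid state is left at most $C/\delta$ times. Thus,
$\iota(\chi^j)$ changes its value at most $N$ times, with $N$ independent of $\tau$
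and $\eta$. Next, \eqref{5.coer} and $p_{\chi^j}(\mu^j)\le\mu^j\cdot c^j+C$ give
$$
  r\|\mu^j\|_{L^1(\Omega)}\le C+\int_\Omega\mu^j\cdot(c^j-\bar c)dx
  \le C\big(1+\|\na\mu^j\|_{L^2(\Omega)}\big),
$$
and the same holds for $\widehat\mu^j$.

We denote by an index $\tau$ the functions that equal the $j$th iterate on
$((j-1)\tau,j\tau]$. For fixed $\eta$ and $T$, we have shown that $\mu^\tau$ and
$\widehat\mu^\tau$ are bounded in $L^2(0,T;H^1(\Omega))$. Lemma \ref{lem.var}(v) gives
condition (a) of Lemma \ref{lem.comp}. For every balanced state,
\begin{equation}\label{5.bv}
  \|R_\chi(w)\|_{BV(\Omega)}\le C\big(1+|D\chi|(\Omega)+\|w\|_*\big)\le C(1+\|w\|_*).
\end{equation}
Hence $c^\tau$ is bounded in $L^2(0,T;BV(\Omega))$. By \eqref{5.el}, its discrete time
derivative is bounded in $L^2(0,T;H^1(\Omega)')$.

\subsection{The limit $\tau\to 0$}

In the following, we pass to subsequences without relabeling them and use a diagonal
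argument in $T$. The discrete Aubin--Lions lemma \cite{DrJu12}, applied to the spaces
$BV(\Omega)\subset L^1(\Omega)\subset H^2(\Omega)'$, shows that $c^\tau\to c$ in
$L^1(\Omega_T)$. By Lemma \ref{lem.comp}, $(w^\tau,\chi^\tau)\to(w,\chi)$ a.e. The
limit is balanced for a.e.\ $t$ and satisfies (c).

Let $\mu$ be associated with $w$ by \eqref{1.w}. Then $\mu^\tau\to\mu$ a.e. The bound
on $\mu^\tau$ implies that $\mu$ is finite a.e.\ and that
$\mu^\tau\rightharpoonup\mu$ weakly in $L^2(0,T;H^1(\Omega))$. In particular,
$c\in\dom$ a.e. The time shifts of $c^\tau$ and $\chi^\tau$ by $\tau$ have the same
limits in $L^1(\Omega_T)$. Since $B_k$ is continuous on $\overline\dom$, we obtain
$B^\tau\to B_\chi(c)+\eta I$ boundedly and a.e. By \eqref{5.ei},
$$
  \|\widehat c^\tau-c^\tau(\cdot-\tau)\|_{L^2(\Omega_T)}^2\le C\tau.
$$
Consequently, $\widehat c^\tau\to c$ a.e., and $\widehat\mu^\tau\to\mu$ a.e.\ and
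weakly in $L^2(0,T;H^1(\Omega))$.

We can now pass to the limit in \eqref{5.el} and, by lower semicontinuity, in the sum
of \eqref{5.ei}. This gives \eqref{1.weak} and \eqref{1.ei} with $B_\chi(c)+\eta I$ in
place of $B_\chi(c)$.

\subsection{The limit $\eta\to 0$}

Let $(w^\eta,\chi^\eta)$ be the solution just obtained. Write
$B^\eta=B_{\chi^\eta}(c^\eta)$ and $J^\eta=B^\eta\na\mu^\eta$, and let $Y^\eta$ be the
matrix with the rows $c_i^\eta\na\mu_i^\eta$. By (A3) and the energy inequality,
$Y^\eta$, $J^\eta$, and $\sqrt\eta\,\na\mu^\eta$ are bounded in
$L^2(\Omega\times(0,\infty))$. In particular, $\eta\na\mu^\eta\to 0$.
Lemma \ref{lem.var}(v) gives condition (a) uniformly in $\eta$. In view of
\eqref{5.bv} and the mass balance, the Aubin--Lions lemma \cite{Sim87} gives (b), and
(c) holds with the same $N$. By Lemma \ref{lem.comp},
$(w^\eta,\chi^\eta)\to(w,\chi)$ a.e., and the limit is balanced for a.e.\ $t$. Define
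$\na\mu$ by \eqref{1.namu}.

It remains to identify the flux. We have
$$
  Y_i^\eta=\gamma_{\chi^\eta,i}(w^\eta)\bigg(\na w_i^\eta
  +w_i^\eta\bigg(b_i+\frac{1}{1+P(w^\eta)}\bigg)\na P(w^\eta)\bigg).
$$
The gradients converge weakly in $L^2(\Omega_T)$, and their coefficients converge
boundedly and a.e. Thus $Y_i^\eta\rightharpoonup c_i\na\mu_i$. On the set
$\{c\neq 0\}$, the matrices $A_{\chi^\eta}(c^\eta)$ converge boundedly and a.e., so
that
$$
  J^\eta=A_{\chi^\eta}(c^\eta)Y^\eta\rightharpoonup B_\chi(c)\na\mu=J.
$$
On the set $\{c=0\}$, we use $|J^\eta|^2\le C|c^\eta|\,\na\mu^\eta:B^\eta\na\mu^\eta$.
It shows that $J^\eta\to 0=J$ in $L^1$ on this set. Hence $J^\eta\rightharpoonup J$
weakly in $L^2(\Omega_T)$, and \eqref{1.weak} follows.

For every bounded measurable matrix field $\Psi$, we have
$\na\mu^\eta:B^\eta\na\mu^\eta\ge 2\Psi:J^\eta-\Psi:B^\eta\Psi$. We integrate, let
$\eta\to 0$, choose $\Psi=\na\mu\,1_{\{|\na\mu|\le L\}}$, and let $L\to\infty$. This
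shows that the dissipation is lower semicontinuous. So is the energy, for a.e.\ $t$,
by Fatou's lemma and the lower semicontinuity of the perimeter. This proves
\eqref{1.ei} and part (i).

The first statement of (ii) follows from Lemma \ref{lem.reg}, equation \eqref{1.gt},
and the boundedness of $p_1-p_0$. For the second one, note that $c$ is weakly
continuous in time with values in $L^2(\Omega)$, by \eqref{1.weak}. Let $t_j\to 0$ be
times at which the state is balanced and \eqref{1.ei} holds. For a subsequence,
$\chi(t_j)\to\chi'$ in $L^1(\Omega)$. Since $g$ is bounded,
$$
  \int_\Omega\en_{\chi(t_j)}(c(t_j))dx\ge\int_\Omega\en_{\chi'}(c(t_j))dx
  -C\|\chi(t_j)-\chi'\|_{L^1(\Omega)}.
$$
Convexity and \eqref{1.ei} give $\En(c^0,\chi')\le\En(c^0,\chi^0)$. If $\chi^0$ is the
only minimizer of $I_{c^0}$, then $\chi'=\chi^0$ by \eqref{1.E}.

\subsection{Large-time asymptotics}

Let $t_j\to\infty$. The dissipation is integrable over $(0,\infty)$. So there are times
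$s_j\in(t_j,t_j+1)$ at which the state is balanced and along which
$\int_\Omega\na\mu:B_\chi(c)\na\mu\,dx\to 0$. By (A3) and Lemma \ref{lem.var}(v),
$\|w(s_j)\|_*$ is bounded and $\na w(s_j)\to 0$ in $L^2(\Omega)$. By
Lemma \ref{lem.cl}, a subsequence of these states converges to a balanced state
$(w^\infty,\chi^\infty)$, and $w^\infty$ is constant. Finally,
$$
  \|c(t_j)-c(s_j)\|_{H^1(\Omega)'}\le\|J\|_{L^2(\Omega\times(t_j,t_j+1))}\to 0.
$$
Since $c$ is bounded, (iii) follows. The proof of Theorem \ref{thm.ex} is complete.

\subsection{Proof of Corollary \ref{coro}}

By \eqref{1.a}, the quadratic form $2\xi\cdot a\xi-b_{\min}^2|\xi|^2/(4b_{\max})$ is
negative definite on $\{b\cdot\xi=0\}$. Hence there are $\theta_0\in(0,1/2)$ and
$M_0>0$ such that, for all $\xi\in\R^n$,
$$
  2\xi\cdot a\xi\le(1-2\theta_0)\frac{b_{\min}^2}{4b_{\max}}|\xi|^2+M_0(b\cdot\xi)^2.
$$
Lemma \ref{lem.Hess} then gives, with $\beta=b\cdot c$,
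\begin{equation}\label{5.vdw}
  \en''+M_0\,b\otimes b\ge 2\theta_0\hs'', \qquad
  \en''\ge\big(2\theta_0-M_0b_{\max}\beta(1-\beta)^2\big)\hs''.
\end{equation}
By the second inequality, $(\beta_0,\beta_1)$ is stable if $\beta_0$ is close to $0$
and $\beta_1$ is close to $1$.

Now let $(\beta_0,\beta_1)$ be any stable pair, with constant $\theta$. We have
$\en_0''=\en''+6M(\beta-\beta_0)_+b\otimes b$. For $\beta\le\beta_0+\theta$, this
matrix is at least $\theta\hs''$. For larger $\beta$, it is at least $2\theta_0\hs''$,
by the first inequality in \eqref{5.vdw}, provided that $6M\theta\ge M_0$. The branch
$\en_1$ is treated in the same way, and (A1) follows. Furthermore,
$$
  g(0)=M\beta_1^3, \quad
  c\cdot g'(c)=-3M\beta\big((\beta_1-\beta)_+^2+(\beta-\beta_0)_+^2\big)<0
  \quad\mbox{for }c\neq 0.
$$
Thus (A2) holds for large $M$.

Under the additional assumptions, $g(c^0)\ge M(\beta_1-\beta_0)^3$ in the vapor and
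$g(c^0)\le-M(\beta_1-\beta_0)^3$ in the liquid. Extend the normal of the initial
interface to a smooth field $X$ with $|X|\le 1$ that is tangential on $\pa\Omega$. Then
$|D\chi|(\Omega)\ge\int_\Omega\chi\diver Xdx$ for all $\chi$, with equality for
$\chi^0$. Therefore,
$$
  I_{c^0}(\chi)-I_{c^0}(\chi^0)\ge\big(M(\beta_1-\beta_0)^3
  -\sigma\|\diver X\|_{L^\infty(\Omega)}\big)\|\chi-\chi^0\|_{L^1(\Omega)}.
$$
For large $M$, the function $\chi^0$ is the only minimizer of $I_{c^0}$, and
Theorem \ref{thm.ex}(ii) applies.


\begin{thebibliography}{99}
\bibitem{Luc90} S.~Luckhaus. Solutions for the two-phase Stefan problem with the
Gibbs--Thomson law for the melting temperature. {\em Europ. J. Appl. Math.} 1 (1990),
101-111.
\end{thebibliography}

\end{document}
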